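\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\mathcal{V}_{\mathbb{C}}}
\newcommand{\Spec}{\operatorname{Spec}}
\def\kk{{\underline{k}}}
\def\AA{\mathbb A}
\def\LLL{\mathbb L}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\gm{\mathfrak m}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{A direct proof of the power formula for the generating series of Hilbert schemes of points
\footnote{Math. Subject Class.: 14C05, 14G10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

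\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gusein-Zade, Luengo and Melle--Hern\'andez, the generating series of the Hilbert schemes of points on a smooth quasi-projective variety $X$ is the $[X]$-th power of the punctual series. We prove this in the Grothendieck semiring of varieties by writing down, in each degree, one bijective morphism from a configuration space to the whole Hilbert scheme. The proof needs no decomposition of the Hilbert scheme, no product formula for its generating series, and no law of exponents.
\end{abstract}

\section*{Introduction.}

By a variety we mean a reduced quasi-projective scheme over $\C$, possibly reducible, and by a point we mean a closed point. Under disjoint union and Cartesian product, the isomorphism classes of varieties form a semiring. Imposing $[V]=[W]+[V\setminus W]$ for all closed $W\subset V$ gives the Grothendieck semiring $S_0(\Var)$, and allowing differences gives the ring $K_0(\Var)$. The class of a scheme is that of its reduction. In \cite{MRL} S.M.~Gusein-Zade, I.~Luengo and A.~Melle--Hern\'andez gave a meaning to $\left(A(t)\right)^{[M]}$ for a variety $M$ and a series $A(t)$ over $S_0(\Var)$ with constant term $1$. The main theorem of their paper \cite{GLM} says that the generating series of the Hilbert schemes of points on a smooth variety is such a power (Theorem~\ref{theo1} below). It implies the formulae for Hodge numbers due to L.~G\"ottsche and W.~Soergel \cite{GS} and to J.~Cheah \cite{Cheah}.

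The simplest earlier proof known to us is the original one, see \cite{GLM} and also \cite{GLM2}. It introduces the spaces of subschemes supported on locally closed subsets of $X$ and combines three identities:
\begin{enumerate}
\item[(a)] the generating series of these spaces multiply when the subset is cut into pieces;
\item[(b)] $\left(A(t)\right)^{m+m'}=\left(A(t)\right)^{m}\left(A(t)\right)^{m'}$;
\item[(c)] the required formula holds for a piece on which there are local coordinates.
\end{enumerate}
Each identity comes from its own correspondence between sets of points, whose algebraicity is left to the reader. A second route was taken by G\"ottsche for surfaces \cite[Lemma~4.5]{Got} and by A.T.~Ricolfi for Quot schemes \cite{Ric}. There one stratifies by means of the Hilbert--Chow morphism, shows that the deepest stratum is a Zariski locally trivial bundle, and compares the other strata with quotients of products of such bundles (in \cite{Ric}, through equivariant Grothendieck rings).

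Here we show that these reductions can be omitted. We replace the exponent $X$ by a variety $M$ which has the same points as $X$ and on all of which local coordinates of $X$ can be chosen algebraically. The construction behind (c) then gives a bijective morphism onto the whole Hilbert scheme. Thus (a), (b) and the spaces with support conditions drop out, and a single correspondence remains, whose algebraicity we check in full.

The gain is in the number of steps, and we do not claim a new local idea. The use of coordinates to move punctual subschemes to the origin is taken from \cite{GLM}. The morphism given by disjoint union and the use of Proposition~\ref{prop1} appear in \cite{Got}, and related bijective morphisms appear in \cite{LQ}. The form of Taylor's formula used below is classical \cite[\S16.11]{EGA}. Besides elementary algebraic geometry, the proof of Theorem~\ref{theo1} relies only on the definitions of the two sides of the formula.

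\section{Powers of series and bijective morphisms.}

Fix varieties $A_1,A_2,\ldots$ Let $M$ be a variety, and let $\kk=(k_1,k_2,\ldots)$ be a sequence of non-negative integers with finite sum $r$. Put
$$
T_\kk(M)=\{(x_1,\ldots,x_r)\in M^r:\ x_j\ne x_l \mbox{ for } j\ne l\}\times\prod_i A_i^{k_i}.
$$
The product $\prod_i A_i^{k_i}$ has $r$ factors, and we regard its $j$-th coordinate as a label attached to $x_j$. The group $S_\kk=\prod_i S_{k_i}$ acts on $T_\kk(M)$: the factor $S_{k_i}$ permutes the points labelled from $A_i$, together with their labels. Put
$$
C_n(M)=\coprod_{\kk:\ \sum ik_i=n}T_\kk(M)/S_\kk .
$$
Recall that the quotient of a variety by a finite group is a variety, that its points are the orbits, and that invariant morphisms factor through it. So a point of $C_n(M)$ is an unordered collection $\{(x_1,a_1),\ldots,(x_r,a_r)\}$ with distinct $x_j\in M$, with $a_j\in A_{n_j}$, and with $\sum n_j=n$.

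\begin{definition}
(\cite{MRL}) For $A(t)=1+\sum_{i\ge1}[A_i]\,t^i$ one sets
$$
\left(A(t)\right)^{[M]}=1+\sum_{n\ge1}[C_n(M)]\,t^n .
$$
\end{definition}

This operation is the power structure over $S_0(\Var)$. To compare classes we need one standard fact, cf.\ \cite[Remark~4.1]{Got}.

\begin{proposition}\label{prop1}
If a morphism of varieties $g:V\to W$ is bijective on points, then $[V]=[W]$ in $S_0(\Var)$.
\end{proposition}

\begin{proof}
We use Noetherian induction on $W$, the empty case being trivial. Choose a non-empty irreducible open set $W'\subset W$. Some irreducible component of $g^{-1}(W')$ dominates $W'$. Removing the other components from it, we get an irreducible open set $V'\subset V$. The morphism $V'\to W'$ is dominant and injective, hence birational, since the characteristic is zero. After shrinking $V'$ and $W'$ it is an isomorphism. Then $g$ maps $V\setminus V'$ bijectively to $W\setminus W'$, and by induction
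$[V]=[V']+[V\setminus V']=[W']+[W\setminus W']=[W]$.
\end{proof}

\section{Hilbert schemes as configuration spaces.}

The Hilbert scheme $H^n_X$ of a variety $X$ is the quasi-projective scheme with the following property \cite{Gro}: morphisms $T\to H^n_X$ correspond naturally to closed subschemes of $T\times X$ which are finite and flat of degree $n$ over $T$. From now on $A_i$ is the punctual Hilbert scheme, that is, the closed subvariety of $H^i_{\AA^d}$ formed by the subschemes supported at the origin. The two series to be compared are
$$
\H_X(t)=1+\sum_{n\ge1}[H^n_X]\,t^n,\qquad \H_{\AA^d,0}(t)=1+\sum_{i\ge1}[A_i]\,t^i .
$$

\begin{theorem}[\cite{GLM}]\label{theo1}
Let $X$ be a smooth variety of pure dimension $d$. Then in $S_0(\Var)[[t]]$
$$
\H_X(t)=\left(\H_{\AA^d,0}(t)\right)^{[X]}.
$$
\end{theorem}

\begin{proof}
Fix $n\ge1$. Let $D=\Spec\C[z]/(z)^n\subset\AA^d$, where $z=(z_1,\ldots,z_d)$, and for $x\in X$ let $D_x\subset X$ be defined by the ideal $\gm_x^n$. In a local algebra of length at most $n$ the $n$-th power of the maximal ideal vanishes. Hence a subscheme of length at most $n$ supported at $0$ lies in $D$, and one supported at $x$ lies in $D_x$.

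\smallskip
{\em Coordinates.} Let $N\subset X\times X$ be defined by the $n$-th power of the ideal $I$ of the diagonal. Its fibre over a point $x$ of the first factor is $D_x$. Let $U=\Spec R$ be an open subset of $X$ with functions $f_1,\ldots,f_d\in R$ whose differentials form a basis of $\Omega_R=I/I^2$. Then $N|_U\cong U\times D$ over $U$, by means of the homomorphism of $R$-algebras
$$
R[z]/(z)^n\longrightarrow (R\otimes_\C R)/I^n,\qquad z_i\mapsto 1\otimes f_i-f_i\otimes1
$$
(Taylor's formula). Indeed, it is surjective because the images of the $z_i$ generate $I/I^2$. At each $x\in U$ it becomes the isomorphism $\C[z]/(z)^n\to R/\gm_x^n$ given by the local coordinates $f_i-f_i(x)$. So the coefficients of an element of its kernel vanish at all points of $U$, and are therefore zero.

Cover $X$ by such sets $U_1,\ldots,U_s$ and form the disjoint union
$$
M=\coprod_{l=1}^s\ U_l\setminus(U_1\cup\ldots\cup U_{l-1}).
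$$
The natural morphism $M\to X$ is bijective, and we use it to identify points of $M$ with points of $X$. The pull-back of $N$ to $M$ is trivial over each summand, hence over $M$. This gives a closed embedding over $M$,
$$
\eps:M\times D\hookrightarrow M\times X,
$$
whose fibre over each point $x$ is an isomorphism $\eps_x:D\to D_x$. We claim that
\begin{equation}\label{eq1}
\Phi:\ \{(x_1,W_1),\ldots,(x_r,W_r)\}\ \longmapsto\ \eps_{x_1}(W_1)\sqcup\ldots\sqcup\eps_{x_r}(W_r)
\end{equation}
is a bijective morphism from $C_n(M)$ to $H^n_X$.

\smallskip
{\em $\Phi$ is bijective.} A subscheme of $X$ of length $n$ is in exactly one way a union of subschemes $Z_j$ supported at single, distinct points $x_j$. Their lengths $n_j$ add up to $n$. Since $Z_j\subset D_{x_j}$, we have $Z_j=\eps_{x_j}(W_j)$ for exactly one $W_j\in A_{n_j}$.

\smallskip
{\em $\Phi$ is a morphism.} For $i\le n$ the universal family over $A_i$ lies in $A_i\times D$. Indeed, its structure sheaf is a vector bundle on the reduced scheme $A_i$, and a monomial of degree $n$ in $z$ gives a section which vanishes at every point. Thus over $T=T_\kk(M)$, where $\sum ik_i=n$, the $j$-th label gives a closed subscheme of $T\times D$, finite and flat of degree $n_j$ over $T$. Embed it in $T\times X$ by the pull-back of $\eps$ along $x_j:T\to M$. The $r$ closed subschemes so obtained are disjoint, because $x_1,\ldots,x_r$ are distinct as points of $X$. Their union is therefore finite and flat of degree $n$ over $T$, and it defines a morphism $T\to H^n_X$. The union does not depend on the order of its parts, so this morphism factors through $T/S_\kk$. On points it is given by (\ref{eq1}).

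\smallskip
The bijective morphism $M\to X$ induces a bijective morphism $C_n(M)\to C_n(X)$. Applying Proposition~\ref{prop1} to it and to $\Phi$, we get
$[H^n_X]=[C_n(M)]=[C_n(X)]$.
\end{proof}

\begin{remark}
The summands of $M$ may be singular and of any dimension up to $d$. They serve only as parameter spaces for the points $x_j$, while the subschemes $\eps_{x_j}(W_j)$ lie in $X$. The points of one configuration may belong to different summands, and (\ref{eq1}) does not ask how the length is shared among them. This is why the identities (a) and (b) are not needed.
\end{remark}

The consequences drawn in \cite{GLM} now follow in the same way as there. Let $\LLL=[\AA^1]$. By \cite[Theorems~2 and~3]{MRL} the power structure extends to $K_0(\Var)$ and to $K_0(\Var)[\LLL^{-1}]$, and it satisfies $\left(A(t)^{m}\right)^{m'}=A(t)^{mm'}$. Using Theorem~\ref{theo1} for both $X$ and $\AA^d$, one can eliminate the punctual series.

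\begin{corollary}
Once $\LLL$ is inverted, $\H_X(t)=\left(\H_{\AA^d}(t)\right)^{\LLL^{-d}[X]}$.
\end{corollary}

\section{Hodge--Deligne polynomials and Euler characteristics of Hilbert schemes.}

For $P=\sum p_{ij}u^iv^j\in\Z[u,v]$ put $(1-t^k)^{-P}=\prod_{i,j}(1-u^iv^jt^k)^{-p_{ij}}$. A series over $\Z[u,v]$ with constant term $1$ has a unique expansion $\prod_{k\ge1}(1-t^k)^{-P_k}$. Following \cite{GLM}, one defines its powers by
\begin{equation}\label{eq2}
\Bigl(\prod_{k\ge1}(1-t^k)^{-P_k}\Bigr)^{Q}=\prod_{k\ge1}(1-t^k)^{-P_kQ}.
\end{equation}
Let $e:K_0(\Var)\to\Z[u,v]$ denote the Hodge--Deligne polynomial, a ring homomorphism which we apply to series coefficientwise. We quote two results, neither of which was used for Theorem~\ref{theo1}. First, the same unique expansion and the same rule (\ref{eq2}) hold over $K_0(\Var)$, where $(1-t)^{-[V]}=\sum_{n\ge0}[V^n/S_n]\,t^n$; see \cite{MRL}. Second,
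\begin{equation}\label{eq3}
e\left((1-t)^{-a}\right)=(1-t)^{-e(a)}
\end{equation}
when $a$ is the class of a variety \cite[Proposition~1.2]{Cheah}. Both sides of (\ref{eq3}) turn sums into products, so it holds for all $a\in K_0(\Var)$.

\begin{theorem}[\cite{GS}, \cite{Cheah}; in this form \cite{GLM}]\label{theo2}
With $X$ as in Theorem~\ref{theo1} and $\chi$ the Euler characteristic,
$$
e\left(\H_X(t)\right)=\left(e(\H_{\AA^d,0}(t))\right)^{e(X)},\qquad
\chi\left(\H_X(t)\right)=\left(\chi(\H_{\AA^d,0}(t))\right)^{\chi(X)}.
$$
\end{theorem}

\begin{proof}
Write $\H_{\AA^d,0}(t)=\prod_k(1-t^k)^{-a_k}$ with $a_k\in K_0(\Var)$. Theorem~\ref{theo1} gives $\H_X(t)=\prod_k(1-t^k)^{-a_k[X]}$. By (\ref{eq3}), the images of these two series under $e$ are $\prod_k(1-t^k)^{-e(a_k)}$ and $\prod_k(1-t^k)^{-e(a_k)e(X)}$, so the first formula follows from (\ref{eq2}). Setting $u=v=1$ gives the second.
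\end{proof}

\end{document}
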